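\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb, mathtools, enumerate}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Span}{Span}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[$H$-contact unit tangent sphere bundles]{A short proof of the characterisation of $H$-contact unit tangent sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C25, 53D10; Secondary 53B20}
\keywords{unit tangent sphere bundle, $H$-contact manifold, $2$-stein manifold, Codazzi tensor}


\begin{abstract}
Nikolayevsky and Park showed that the standard contact metric structure on the unit tangent sphere bundle of a Riemannian manifold $M$ has harmonic characteristic vector field exactly when $M$ is $2$-stein. We give a short proof, valid in all dimensions at once, by averaging a single curvature identity over orthonormal bases.
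\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A unit vector field $V$ on a compact Riemannian manifold is called \emph{harmonic} if it is critical for the functional $\int |\nabla V|^2$ among unit vector fields. The Euler--Lagrange equation, found by Wood \cite{Wood}, says that $\nabla^*\nabla V$ is proportional to $V$, and it serves as the definition in the non-compact case. Following Perrone \cite{Pe}, one calls a contact metric manifold \emph{$H$-contact} when its characteristic vector field is harmonic.

The unit tangent sphere bundle $T_1M$ of a Riemannian manifold $(M,g)$ carries a standard contact metric structure, and one may ask for which $M$ it is $H$-contact. In dimensions $2$ and $3$ these are the spaces of constant curvature, by a result of Boeckx and Vanhecke \cite{BV}. Calvaruso and Perrone \cite{CP} translated the question into two equations for the curvature of $M$, recalled in Proposition~\ref{p:cp} below. Chun, Park and Sekigawa answered it for Einstein manifolds \cite{CPS1} and for four-dimensional manifolds \cite{CPS2}. The complete answer is due to Nikolayevsky and Park \cite{NP}, and our purpose is to give a simpler proof of it.

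\begin{theorem*}[\cite{NP}]
For a connected Riemannian manifold $(M,g)$ of dimension $n \ge 2$, the standard contact metric structure on $T_1M$ is $H$-contact precisely when $(M,g)$ is $2$-stein.
\end{theorem*}

Here $(M,g)$ is called \emph{$2$-stein} \cite{CGW} if its Jacobi operators $R_X$ satisfy
\begin{equation*}
  \Tr R_X = f_1 \|X\|^2, \qquad \Tr (R_X^2) = f_2(p) \|X\|^4 \qquad (p \in M, \; X \in T_pM)
\end{equation*}
for a constant $f_1$ and a function $f_2$. For $n \ge 3$, allowing $f_1$ to be a function makes no difference, by Schur's Theorem. For $n=2$ its constancy has to be required, since otherwise every surface would qualify.

The difficulty in the Theorem is to show that $M$ is Einstein. In \cite{NP}, the cases $n \le 4$ are taken from \cite{BV, CPS2}. For $n \ge 5$, the tangent space is split in two by means of the Ricci eigenspaces, and the quartic $\Tr(R_X^2)$, for a shifted curvature tensor, is expanded in coordinates, symmetrised, and summed over a specially constructed family of complex vectors. The resulting quadratic form in the curvature components is then shown, block by block, to be positive semidefinite.

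We keep from \cite{NP} the splitting, and the idea of obtaining a positivity statement by symmetrising over complex vectors. However, we use only the null vectors $x+\ii y$, with $x$ in one summand and $y$ in the other, and we first discard the rows and columns of the Jacobi operator which correspond to $x$ and $y$. This step is borrowed from Lorentzian geometry, where Gilkey and Stavrov \cite{GS} used it to show that the vanishing of $\Tr(R_Z^2)$ on null vectors forces constant curvature (see also \cite{GKV}). Their argument corresponds to the case of a one-dimensional summand. In general one is left with a sum of $r^2+s^2$ squares equal to a sum of $2rs$ squares, where $r+1$ and $s+1$ are the dimensions of the summands. The new observation is that, on average over orthonormal bases, each square of the first kind is at least as large as each square of the second kind, so that the proof comes down to the inequality $r^2+s^2 \ge 2rs$. No dimension needs separate treatment, and apart from textbook facts we rely only on the curvature equations of \cite{CP}.

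\smallskip

Section~\ref{s:prelim} describes the contact metric structure in question. Section~\ref{s:proof} contains the proof, whose main step is Proposition~\ref{p:act}. Manifolds and tensor fields are smooth throughout.

\section{The contact metric structure of the unit tangent sphere bundle}
\label{s:prelim}

We refer to \cite{Blair} for the material of this section. A \emph{contact metric structure} on a manifold of dimension $2n-1$ consists of a Riemannian metric $\bar g$, a $1$-form $\eta$ with $\eta \wedge (d\eta)^{n-1}$ nowhere zero, a unit vector field $\xi$, called \emph{characteristic}, and a field of endomorphisms $\phi$, related by
\begin{equation*}
  \eta = \bar g(\cdot, \xi), \qquad d\eta = \bar g(\cdot, \phi\, \cdot), \qquad \phi^2 = -\id + \eta \otimes \xi .
\end{equation*}

The Levi-Civita connection $\nabla$ of $(M,g)$ assigns to $X \in T_pM$ a horizontal lift $X^h$ and a vertical lift $X^v$ at each point $(p,u) \in TM$. The \emph{Sasaki metric} $g_S$ makes both lifts isometric and their images orthogonal. The tangent space to $T_1M=\{(p,u) : \|u\|=1\}$ at $(p,u)$ is spanned by $u^h$ and the vectors $X^h, X^v$ with $X \perp u$, and the \emph{standard contact metric structure} is given by
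\begin{equation*}
  \bar g = \tfrac14 g_S, \quad \xi = 2u^h, \quad \eta = \bar g(\cdot,\xi), \quad \phi\xi=0, \quad \phi X^h = X^v, \quad \phi X^v = -X^h \quad (X \perp u).
\end{equation*}

\section{Proof of the Theorem}
\label{s:proof}

We write $\ip{\cdot}{\cdot}$ for $g$, and use the conventions $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,T)=\ip{R(X,Y)T}{Z}$. The Jacobi operator and the Ricci tensor are then determined by $\ip{R_XY}{Z}=R(X,Y,X,Z)$ and $\rho(X,X)=\Tr R_X$. Contact geometry enters only through the following criterion.

\begin{proposition}[{\cite[Proposition~3.1]{CP}}]\label{p:cp}
The standard contact metric structure on $T_1M$ is $H$-contact exactly when
\begin{enumerate}[{\rm (a)}]
  \item \label{it:cp1}
  $\rho$ is a Codazzi tensor, $(\nabla_X\rho)(Y,Z)=(\nabla_Y\rho)(X,Z)$, and
  \item \label{it:cp2}
  at every point $p$, for all orthonormal $X,Y \in T_pM$ and an orthonormal basis $\{e_k\}$ of $T_pM$,
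  \begin{equation*}
    \sum\nolimits_k \ip{R(X,e_k)X}{R(X,e_k)Y} = 2\rho(X,Y).
  \end{equation*}
\end{enumerate}
\end{proposition}

The next two lemmas put these conditions into algebraic form. Both are known: the first is a variant of \cite[Lemma~1]{NP}, and the second is a case of a theorem of Derdzi\'nski and Shen \cite{DS}, whose algebraic nature was pointed out in \cite{MM}. We include the proofs, which are short.

\begin{lemma}\label{l:quartic}
Condition \eqref{it:cp2} holds at $p$ if and only if, for some $h \in \br$,
\begin{equation}\label{eq:quartic}
  \Tr(R_X^2) = 4\rho(X,X)\|X\|^2 + h\|X\|^4 \qquad \text{for all } X \in T_pM.
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $\Tr(R_X^2)=\sum_{k,l}R(X,e_k,X,e_l)^2$ in the direction $Y$ is
\begin{equation*}
  4\sum\nolimits_{k,l} R(X,e_k,X,e_l)R(X,e_k,Y,e_l) = 4\sum\nolimits_k \ip{R(X,e_k)X}{R(X,e_k)Y},
\end{equation*}
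and that of $4\rho(X,X)$ is $8\rho(X,Y)$. So \eqref{it:cp2} says that $\Tr(R_X^2)-4\rho(X,X)$ is constant on the unit sphere, which is \eqref{eq:quartic} by homogeneity.
\end{proof}

\begin{lemma}\label{l:split}
Suppose $\rho$ is Codazzi. If $U \subset T_pM$ is an eigenspace of $\rho$ and $W=U^\perp$, then
\begin{equation}\label{eq:split}
  R(U,U)W = R(W,W)U = 0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda \in \br$ be the eigenvalue, $Q$ the Ricci operator, and $S=Q-\lambda \id$, so that $U$ is the kernel and $W$ the image of $S$ at $p$. As a $TM$-valued $1$-form, $S$ satisfies $d^\nabla S=0$ by the Codazzi equation. Applying $d^\nabla$ again gives
\begin{equation*}
  R(X,Y)SZ+R(Y,Z)SX+R(Z,X)SY=0.
\end{equation*}
For $X,Y \in U$ this reads $R(X,Y)SZ=0$, and hence $R(U,U)W=0$. For $X \in U$ and arbitrary $Y,Z$ it reads $R(X,Y)SZ=R(X,Z)SY$. The trilinear form $(Y,Z,T) \mapsto \ip{R(X,Y)SZ}{ST}$ is thus symmetric in its first two arguments and skew in its last two, so it vanishes. By the pair symmetry of $R$, this gives $R(W,W)U=0$.
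\end{proof}

The rest is linear algebra. By an \emph{algebraic curvature tensor} on a Euclidean space $V$ we mean a $4$-linear form with the symmetries of $R$, including the first Bianchi identity. We extend such a tensor, and the inner product, to $V \otimes \bc$ by complex multilinearity, and call $Z \in V \otimes \bc$ \emph{null} if $\ip{Z}{Z}=0$.

\begin{proposition}\label{p:act}
Let $R$ be an algebraic curvature tensor on an orthogonal sum $V=U \oplus W$ of nonzero Euclidean spaces. Assume that \eqref{eq:split} holds and that $\Tr(R_Z^2)=0$ for every null vector $Z$. Then the Ricci curvature $\rho(X,X)$ has the same mean value on the unit spheres of $U$ and of $W$.
\end{proposition}

Let us first deduce the Theorem. If $M$ is $2$-stein, then $\rho=f_1g$ is parallel and \eqref{eq:quartic} holds with $h=f_2(p)-4f_1$. So $T_1M$ is $H$-contact, by Proposition~\ref{p:cp} and Lemma~\ref{l:quartic}.

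Conversely, let $T_1M$ be $H$-contact and let $p \in M$. The polynomial identity \eqref{eq:quartic} extends to complex vectors, and shows that $\Tr(R_Z^2)=0$ when $Z$ is null. Let $U \subset T_pM$ be the eigenspace of the largest eigenvalue $\lambda$ of $\rho$, and let $W=U^\perp$. The Ricci curvature equals $\lambda$ on the unit vectors of $U$ and is less than $\lambda$ on those of $W$, so Lemma~\ref{l:split} and Proposition~\ref{p:act} force $W=0$. Thus $\rho=f_1g$ for a function $f_1$ on $M$. The Codazzi equation becomes $X(f_1)Y=Y(f_1)X$, and as $n \ge 2$, the function $f_1$ is constant. Finally, \eqref{eq:quartic} gives $\Tr(R_X^2)=(4f_1+h)\|X\|^4$, so $M$ is $2$-stein.

\begin{proof}[Proof of Proposition~\ref{p:act}]
The proof has two steps. We write out the equation $\Tr(R_Z^2)=0$ for a null vector adapted to the splitting, and then we average it.

Let $\dim U=r+1$ and $\dim W=s+1$, where $r,s \ge 0$. The indices $i,j$ will run over $1,\dots,r$, and the indices $a,b$ over $r+1,\dots,r+s$. For $u,u' \in U$ and $w,w' \in W$, put
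\begin{equation*}
  B(u,u';w,w')=R(u,w,u',w').
\end{equation*}
Since $R(u,u',w,w')=0$, the first Bianchi identity shows that $B$ is symmetric in $u,u'$. By the pair symmetry of $R$, it is then also symmetric in $w,w'$.

\smallskip

\underline{Step 1. The identity.} Take orthonormal bases $(x,e_1,\dots,e_r)$ of $U$ and $(y,e_{r+1},\dots,e_{r+s})$ of $W$, and consider the null vector $Z=x+\ii y$. The operator $R_Z$ is symmetric and annihilates $Z$, so its image lies in $Z^\perp=\Span_\bc(Z,e_1,\dots,e_{r+s})$. In the basis $(Z,e_1,\dots,e_{r+s},\bar Z)$ its matrix is therefore block triangular with diagonal blocks $0,N,0$, where $N_{kl}=R(Z,e_k,Z,e_l)$ for $1 \le k,l \le r+s$. Hence $\Tr (N^2)=\Tr(R_Z^2)=0$. By \eqref{eq:split}, the entries of the symmetric matrix $N$ are
\begin{align*}
  N_{ij} &= R(x,e_i,x,e_j)-B(e_i,e_j;y,y), \\
  N_{ab} &= B(x,x;e_a,e_b)-R(y,e_a,y,e_b), \\
  N_{ia} &= \ii R(y,e_i,x,e_a) = -\ii B(x,e_i;y,e_a).
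\end{align*}
In particular $N_{ij}$ and $N_{ab}$ are real, and the equation $\Tr(N^2)=0$ becomes
\begin{equation}\label{eq:main}
  \sum_{i,j} N_{ij}^2+\sum_{a,b} N_{ab}^2 = 2\sum_{i,a} B(x,e_i;y,e_a)^2 .
\end{equation}
We also have, as the two terms $R(x,y,x,y)$ on the right cancel,
\begin{equation}\label{eq:trace}
  \sum_i N_{ii}+\sum_a N_{aa} = \rho(x,x)-\rho(y,y).
\end{equation}

\smallskip

\underline{Step 2. Averaging.} Now choose the two bases at random, independently, according to the Haar probability measures on $\mathrm{O}(U)$ and $\mathrm{O}(W)$, and denote the mean by $\E$. We need an elementary inequality.

\begin{lemma}\label{l:mean}
Let $T$ be a symmetric bilinear form on a Euclidean space, and let $e,f$ be the vectors in two given distinct positions of a Haar-random orthonormal basis. Then for every $c \in \br$,
\begin{equation*}
  \E\big[(T(e,e)-c)^2\big] \ge \E\big[T(e,f)^2\big].
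\end{equation*}
\end{lemma}

\begin{proof}
For $e'=(e+f)/\sqrt2$ and $f'=(e-f)/\sqrt2$ we have
\begin{equation*}
  T(e',f')^2=\tfrac14\big(T(e,e)-T(f,f)\big)^2 \le \tfrac12\big(T(e,e)-c\big)^2+\tfrac12\big(T(f,f)-c\big)^2 .
\end{equation*}
Take the mean, noting that $(e,f)$, $(f,e)$ and $(e',f')$ have the same distribution.
\end{proof}

If $rs>0$, let
\begin{equation*}
  m=\E\big[B(x,e_i;y,e_a)^2\big].
\end{equation*}
By the invariance of the Haar measure, we get the same number $m$ if we insert into $B$ any two distinct vectors of the first basis and any two distinct vectors of the second. If $rs=0$, let $m=0$. In both cases the right-hand side of \eqref{eq:main} has mean $2rsm$. We claim that
\begin{equation}\label{eq:var}
  \E\big[(N_{ij}-t)^2\big] \ge m \qquad \text{for all } i,j \text{ and all } t \in \br .
\end{equation}
We may assume that $rs>0$, and fix an index $a$. Keeping the basis of $U$ fixed, apply Lemma~\ref{l:mean} on $W$, with $T=B(e_i,e_j;\cdot,\cdot)$ and $c=R(x,e_i,x,e_j)-t$. Averaging the result over the bases of $U$ gives
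\begin{equation*}
  \E\big[(N_{ij}-t)^2\big] \ge \E\big[B(e_i,e_j;y,e_a)^2\big].
\end{equation*}
For $i \ne j$ the right-hand side equals $m$. For $i=j$ it is at least $m$, by Lemma~\ref{l:mean} applied on $U$ with $T=B(\cdot,\cdot;y,e_a)$ and $c=0$. This proves \eqref{eq:var}.

Taking $t=\E N_{ij}$ in \eqref{eq:var}, we obtain $\E[N_{ij}^2] \ge m+(\E N_{ij})^2$. The same argument with $U$ and $W$ interchanged gives $\E[N_{ab}^2] \ge m+(\E N_{ab})^2$. The mean of \eqref{eq:main} therefore yields
\begin{equation*}
  0 \ge (r-s)^2 m+\sum_{i,j}(\E N_{ij})^2+\sum_{a,b}(\E N_{ab})^2 .
\end{equation*}
As $m \ge 0$, all the $N_{ij}$ and $N_{ab}$ have mean zero. By \eqref{eq:trace} we get $\E\rho(x,x)=\E\rho(y,y)$, as required.
\end{proof}

\begin{remark*}
The algebraic step of \cite{NP} establishes constant curvature, which is more than the Theorem needs, and this conclusion fails in dimension $4$. Indeed, on $\br^4$ take $R=\omega_1 \otimes \omega_1-\omega_2 \otimes \omega_2$, where $\omega_1=e^1 \wedge e^3+e^4 \wedge e^2$ and $\omega_2=e^1 \wedge e^4+e^2 \wedge e^3$. This is an algebraic curvature tensor, since $\omega_1 \wedge \omega_1=\omega_2 \wedge \omega_2$. It satisfies \eqref{eq:split} for $U=\Span(e_1,e_2)$ and $W=\Span(e_3,e_4)$, and $R_X$ has eigenvalues $\pm\|X\|^2,0,0$, so that $\Tr(R_X^2)=2\|X\|^4$. Aiming only at the Ricci curvature is what allows Proposition~\ref{p:act} to cover this dimension together with the others.
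\end{remark*}

\end{document}
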